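\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Nm}[2]{\mathrm{N}_{#1:#2}}
\newcommand{\HL}{\tilde{\mathrm{H}}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Primes}{\mathcal{P}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\title{On matrix Kloosterman sums and invariant flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zelingher's formula for twisted matrix Kloosterman sums in terms of modified Hall--Littlewood polynomials. The proof treats all conjugacy classes at once. It uses neither the character table of $\GL_n(\F_q)$ nor Kondo's evaluation of non-abelian Gauss sums.
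\end{abstract}

\maketitle

\section{Introduction}

Kloosterman sums are among the best understood exponential sums, because Deligne \cite{Deligne} and Katz \cite{Katz} realized them as traces of Frobenius on Kloosterman sheaves. Their matrix analogs occur in the equidistribution of horospheres \cite{ET}, as values of Bessel--Speh functions \cite{CZ}, and in counting problems over semisimple algebras \cite{GLT}. One therefore wants to reduce the matrix sums to the classical ones.

Fix a field $\F$ of $q$ elements, a non-trivial character $\psi \colon \F \to \C^\times$, and a character $\alpha = \alpha_1 \times \dots \times \alpha_k$ of $(\F^\times)^k$. The \emph{twisted matrix Kloosterman sum} of $y \in \GL_n(\F)$ is
$$\Kl(\alpha,\psi,y) = \sum_{\substack{g_1,\dots,g_k \in \GL_n(\F)\\ g_1 \cdots g_k = y}} \ \prod_{i=1}^k \alpha_i(\det g_i)\,\psi(\tr g_i).$$
For $k=2$ and $\alpha=1$, Erd\'elyi and T\'oth \cite{ET} computed these sums recursively when the eigenvalues of $y$ lie in $\F$, and with Sawin \cite{EST} they related the answer to the Springer correspondence. They conjectured a formula for matrices with irreducible characteristic polynomial \cite[Conjecture 5.9]{ET}. Zelingher proved the conjecture and the following generalization of it. The notation is recalled in Section~\ref{sec:preliminaries}.

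\begin{theorem}[{\cite[Theorem 1.2]{Z1}}]\label{thm:main}
Let $n=ab$, let $x \in \GL_a(\F)$ be regular elliptic with eigenvalue $\xi \in \F_a^\times$, and let $\mu \vdash b$. Then
$$\Kl(\alpha,\psi,J_\mu(x)) = (-1)^{(k-1)n} q^{(k-1)\binom n2}\, \HL_\mu(\omega_1,\dots,\omega_k;q^a),$$
where $\omega_1,\dots,\omega_k$ are the roots at $\xi$ of the twisted Kloosterman sheaf over $\F_a$.
\end{theorem}

The proof in \cite{Z1} expands the sum in Green's basic characters. It takes their orthogonality, norms, degrees, values and cuspidal supports from \cite{Green}, and finds the coefficients by Kondo's theorem \cite{Kondo} and the Hasse--Davenport relation. It then sums over multisets of Frobenius orbits and converts Green polynomials into $\HL_\mu$. A second proof \cite{Z2}, which also covers exotic sums, goes through Macdonald's characteristic maps, that is, through Green's theory in the language of symmetric functions.

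In this work we prove Theorem~\ref{thm:main} without this machinery. For each monic irreducible $P \ne T$ in $\F[T]$, let $\omega_1(P),\dots,\omega_k(P)$ be the roots of the Kloosterman sheaf at a zero of $P$, in any order, and extend each $\omega_i$ multiplicatively to products of such polynomials. Write $c_g$ for the characteristic polynomial of $g$. What we prove is the following form of the formula.

\begin{theorem}\label{thm:flags}
For every $y \in \GL_n(\F)$,
$$\Kl(\alpha,\psi,y) = (-1)^{(k-1)n} q^{(k-1)\binom n2} \sum_{W} \prod_{i=1}^k \omega_i\left(c_{y \mid W_i/W_{i-1}}\right),$$
where $W$ runs over the chains $0 = W_0 \subseteq W_1 \subseteq \dots \subseteq W_k = \F^n$ of $y$-invariant subspaces.
\end{theorem}

Theorem~\ref{thm:main} is the case $y = J_\mu(x)$. The product formula for a general $y$ also follows at once (Theorem~\ref{thm:general}). In \cite{Z1} that formula needs a separate multiplicativity theorem from \cite{CZ}.

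Our method is to take logarithms in the ring of class functions under parabolic induction. Convolution with $\alpha_i(\det g)\psi(\tr g)$, suitably normalized, is an endomorphism of this ring. We show that on logarithms it acts as convolution on the groups $\F_n^\times$ with \emph{some} kernel. To find the kernel it is enough to apply the operator to one element, and we use the M\"obius function of the lattice of subspaces. It follows that the logarithm of the matrix Kloosterman sum is given by the classical Kloosterman sums. These are sums of $k$ multiplicative terms, so the matrix sum is a product of $k$ factors, and this product is the sum over chains in Theorem~\ref{thm:flags}.

No Gauss sum and no value of an irreducible character has to be computed, and the irreducible characters do not have to be classified. Beyond basic character theory, the only input from representation theory is that Brauer lifts are virtual characters. This textbook fact holds for every finite group. It is also the first theorem of \cite{Green}, so the earlier proofs depend on it as well.

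Several of our steps are adapted from earlier work. The map $\E$ of Section~\ref{subsec:families} is a form of Macdonald's characteristic map \cite[IV.4]{Macdonald}, which Zelingher applied to these sums in \cite{Z2}. Proposition~\ref{prop:inner} is equivalent to the Cauchy identity for Hall--Littlewood polynomials. We prove it by Mackey's argument and by the framing trick familiar from quiver moduli \cite{ER}. Proposition~\ref{prop:characters} and the idea of its proof are due to Green, see also \cite[IV.5]{Macdonald}. It is the one piece of his theory that we need, and we prove it in full. Proposition~\ref{prop:homomorphism} is the standard computation behind the multiplicativity of Gauss sums, compare \cite{Macdonald80, Lehrer}. Finally, once Green's theory is granted, Theorem~\ref{thm:convolution} is equivalent to Kondo's theorem, compare \cite{BK, LL}. Our contribution is the direct route to Theorem~\ref{thm:convolution} and from there to the flags.

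\section{Preliminaries}\label{sec:preliminaries}

We write $\F_n$ for the extension of degree $n$ of $\F$ inside an algebraic closure $\overline{\F}$. For $a \mid n$, the norm $\F_n^\times \to \F_a^\times$ is denoted by $\Nm{n}{a}$. We put $\psi_n = \psi \circ \mathrm{Tr}_{\F_n/\F}$ and $G_n = \GL_n(\F)$, with $G_0$ the trivial group. Let $\Primes$ be the set of monic irreducible polynomials $P \neq T$ in $\F[T]$, and choose a zero $\xi_P$ of each $P \in \Primes$.

\subsection{Twisted Kloosterman sums and their roots}

For $t \in \F_n^\times$, let
$$\Kl_n(\alpha,\psi,t) = \sum_{\substack{t_1,\dots,t_k \in \F_n^\times\\ t_1 \cdots t_k = t}} \ \prod_{i=1}^k \alpha_i(\Nm{n}{1}(t_i))\,\psi_n(t_i).$$
This function is invariant under the Frobenius map $t \mapsto t^q$. Let $P \in \Primes$ have degree $a$. By \cite[Theorem 4.1.1]{Katz}, the twisted Kloosterman sheaf over $\F_a$ has rank $k$, and the eigenvalues $\omega_1(P),\dots,\omega_k(P)$ of the geometric Frobenius on its stalk at $\xi_P$ satisfy
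\begin{equation}\label{eq:roots}
\sum_{i=1}^k \omega_i(P)^m = (-1)^{k-1}\,\Kl_{am}(\alpha,\psi,\xi_P) \qquad (m \ge 1).
\end{equation}
These eigenvalues are the \emph{roots} of the sheaf at $\xi_P$. Equation \eqref{eq:roots} determines them up to order, and it is all that the proof uses about them. The same theorem gives $|\omega_i(P)| = q^{a(k-1)/2}$, which enters only in the bound of Corollary~\ref{cor:special}.

\subsection{Jordan matrices and modified Hall--Littlewood polynomials}

A matrix $x \in G_a$ is \emph{regular elliptic} if $c_x$ is irreducible. Let $J_{(m)}(x)$ be the $m \times m$ block matrix with $x$ on the diagonal, $I_a$ just above it, and zeros elsewhere. For a partition $\mu = (\mu_1,\dots,\mu_r)$, put $J_\mu(x) = \diag(J_{(\mu_1)}(x),\dots,J_{(\mu_r)}(x))$. For $\mu \vdash b$ and $\xi \in \F_a^\times$, the same recipe gives an ordinary Jordan matrix $J_\mu(\xi) \in \GL_b(\F_a)$.

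A \emph{weak flag of length $k$} in a vector space $V$ is a chain of subspaces $0 = W_0 \subseteq \dots \subseteq W_k = V$. The modified Hall--Littlewood polynomial has the classical description
\begin{equation}\label{eq:hall-littlewood}
\HL_\mu(X_1,\dots,X_k;q^a) = \sum_W \prod_{i=1}^k X_i^{\dim_{\F_a} W_i/W_{i-1}},
\end{equation}
where $W$ runs over the $J_\mu(\xi)$-invariant weak flags of length $k$ in the $\F_a$-space $\F_a^b$, see \cite[Section 1.4]{Kirillov}. This is also how $\HL_\mu$ is given in the statement of \cite[Theorem 1.2]{Z1}.\footnote{To compare with the definition $\HL_\mu(X;Q) = Q^{\mathfrak n(\mu)} \sum_\rho K_{\rho,\mu}(Q^{-1}) s_\rho(X)$, where $\mathfrak n(\mu) = \sum_j (j-1)\mu_j$, take $Q = q^a$. By \cite[III.(3.4)]{Macdonald}, the basis element $u_\mu$ of the Hall algebra may be identified with $Q^{-\mathfrak n(\mu)} P_\mu(Y;Q^{-1})$, and then $\sum_{\mu \vdash m} u_\mu = h_m(Y)$. Both sides of \eqref{eq:hall-littlewood} are the coefficient of $u_\mu$ in $\sum_\rho s_\rho(X)s_\rho(Y) = \prod_i \sum_m X_i^m h_m(Y)$.}

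\subsection{Class functions of $\GL_n(\F)$}

Let $\Cl_n$ be the space of class functions on $G_n$, and let $\Cl = \prod_{n \ge 0} \Cl_n$. An element of $\Cl$ can be evaluated at any automorphism $g$ of a finite dimensional $\F$-space $V$. Parabolic induction,
$$(A \circ B)(g) = \sum_{W \subseteq V,\ gW = W} A(g \mid W)\, B(g \mid V/W),$$
makes $\Cl$ an associative algebra with unit $1 \in \Cl_0$. It is commutative, as one sees by passing to annihilators and using that $g$ is conjugate to its transpose. All products, powers, exponentials and logarithms in $\Cl$ refer to $\circ$, and every infinite sum or product below is finite in each degree.

A \emph{virtual character} is an integer combination of irreducible characters. Since $A \circ B$ is induced from a parabolic subgroup, a product of virtual characters is a virtual character. For functions on a finite group $G$, we write $\ip{A}{B} = |G|^{-1}\sum_{g \in G} A(g)\overline{B(g)}$.

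\subsection{Brauer lifts}

The following is a standard consequence of Brauer's characterization of characters. See \cite[Theorem 1]{Green}, and compare \cite[Section 18.4]{Serre}.

\begin{theorem}\label{thm:brauer}
Let $G$ be a finite group with a representation on $\F^n$, and let $\xi_1(g),\dots,\xi_n(g)$ be the eigenvalues of $g \in G$. For any homomorphism $\eta \colon \overline{\F}^\times \to \C^\times$, the coefficient of each power of $u$ in $\prod_{i=1}^n \left(1 + u\,\eta(\xi_i(g))\right)$ is a virtual character of $G$.
\end{theorem}

\section{Formula for convolution with the Gauss kernel}

The aim of this section is Theorem~\ref{thm:convolution}, which turns convolution on the groups $G_n$ into convolution on the groups $\F_n^\times$. We set up the passage between the two in Section~\ref{subsec:families}. In Sections~\ref{subsec:inner} and~\ref{subsec:characters} we obtain the irreducible characters that will serve as eigenfunctions. The theorem is proved in Section~\ref{subsec:convolution}.

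\subsection{Class functions attached to families}\label{subsec:families}

A \emph{family} is a sequence $\phi = (\phi_n)_{n \ge 1}$ of Frobenius invariant functions $\phi_n \colon \F_n^\times \to \C$. Families are added and convolved termwise, with $(\phi * \phi')_n(t) = \sum_{s \in \F_n^\times} \phi_n(ts^{-1})\phi'_n(s)$.

By a \emph{multiplicative function} we mean an arbitrary map $\lambda \colon \Primes \to \C$, extended to all monic polynomials prime to $T$ by $\lambda(1) = 1$ and $\lambda(f_1f_2) = \lambda(f_1)\lambda(f_2)$. It defines a family $[\lambda]$ by
$$[\lambda]_n(t) = \lambda\Big(\prod_{i=0}^{n-1}(T - t^{q^i})\Big), \qquad \text{that is,} \qquad [\lambda]_{b \deg P}(\xi_P) = \lambda(P)^b.$$

Let $U_{P,b}$ be the indicator function of the matrices with characteristic polynomial $P^b$. Define $\ell_{P,b} \in \Cl_{b \deg P}$ by $\log \sum_{b \ge 0} U_{P,b} = \sum_{b \ge 1} \ell_{P,b}$. We never need the values of these functions. For a family $\phi$, put
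$$L_n(\phi_n) = \sum_{b \deg P = n} \phi_n(\xi_P)\,\ell_{P,b} \in \Cl_n, \qquad \E(\phi) = \exp \sum_{n \ge 1} L_n(\phi_n) \in \Cl.$$
The maps $L_n$ are linear, so $\E(\phi + \phi') = \E(\phi) \circ \E(\phi')$.

By primary decomposition, for distinct $P_1,\dots,P_s$ the product $U_{P_1,b_1} \circ \dots \circ U_{P_s,b_s}$ is the indicator function of the condition $c_g = \prod_j P_j^{b_j}$. Since $\E([\lambda]) = \prod_P \sum_b \lambda(P)^b\, U_{P,b}$, we get
\begin{equation}\label{eq:rank-one}
\E([\lambda])(g) = \lambda(c_g).
\end{equation}
Multiplying $r$ such elements gives
\begin{equation}\label{eq:flags}
\E([\lambda_1] + \dots + [\lambda_r])(g) = \sum_W \prod_{i=1}^r \lambda_i\left(c_{g \mid W_i/W_{i-1}}\right),
\end{equation}
where $W$ runs over the $g$-invariant weak flags of length $r$.

\subsection{An identity for inner products}\label{subsec:inner}

Write $\E(\phi)_n$ for the component of $\E(\phi)$ in $\Cl_n$.

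\begin{proposition}\label{prop:inner}
For any families $\phi$ and $\phi'$, we have in $\C[[z]]$
\begin{equation}\label{eq:inner}
\sum_{n \ge 0} \ip{\E(\phi)_n}{\E(\phi')_n} z^n = \exp \sum_{n \ge 1} \ip{\phi_n}{\phi'_n}\frac{z^n}{n}.
\end{equation}
In particular, $\E(\phi) = 1$ forces $\phi = 0$, so $\E$ is injective.
\end{proposition}

\begin{proof}
Suppose first that $\phi = [\lambda]$ and $\phi' = [\lambda']$, and put $\nu = \lambda\overline{\lambda'}$. The left side is $Z_\nu(z) = \sum_n Z_{\nu,n} z^n$, where $Z_{\nu,n}$ is the average of $\nu(c_g)$ over $G_n$. We sum $\nu(c_g)$ over all pairs $(g,v) \in G_n \times \F^n$, sorted by the longest linearly independent tuple $(v,gv,\dots,g^{d-1}v)$. There are $|G_n|/(q^{d(n-d)}|G_{n-d}|)$ independent $d$-tuples. Complete a given one to a basis. The corresponding $g$ are then the matrices $\left(\begin{smallmatrix} C & * \\ 0 & h \end{smallmatrix}\right)$, where $C \in G_d$ is a companion matrix and $h \in G_{n-d}$. Hence
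$$q^n Z_{\nu,n} = \sum_{d=0}^n Z_{\nu,n-d} \sum_{\deg f = d} \nu(f),$$
with $f$ monic and prime to $T$. Equivalently,
$$\frac{Z_\nu(qz)}{Z_\nu(z)} = \prod_{P \in \Primes} \frac{1}{1 - \nu(P)z^{\deg P}} = \exp \sum_{n \ge 1} \frac{z^n}{n} \sum_{t \in \F_n^\times} [\nu]_n(t).$$
Taking logarithms and dividing the $n$-th coefficient by $q^n-1$ gives \eqref{eq:inner}.

Next let $\phi = \sum_{i=1}^r [\lambda_i]$ and $\phi' = \sum_{j=1}^r [\lambda'_j]$. By \eqref{eq:flags}, the $n$-th inner product is $|G_n|^{-1}$ times a sum over pairs of weak flags $(W,W')$ and elements $g$ of their common stabilizer. So each $G_n$-orbit of pairs contributes an average over one stabilizer. By the Bruhat decomposition, every pair has a splitting $\F^n = \bigoplus V_{ij}$ with $W_m = \bigoplus_{i \le m} V_{ij}$ and $W'_m = \bigoplus_{j \le m} V_{ij}$. The orbits thus correspond to the matrices $(n_{ij}) = (\dim V_{ij})$ of non-negative integers with sum $n$. The stabilizer is block triangular, its diagonal blocks $(g_{ij})$ are equidistributed in $\prod \GL(V_{ij})$, and the summand is $\prod_{i,j} (\lambda_i\overline{\lambda'_j})(c_{g_{ij}})$. The orbit therefore contributes $\prod_{i,j} Z_{\lambda_i\overline{\lambda'_j},\,n_{ij}}$. So the left side of \eqref{eq:inner} is $\prod_{i,j} Z_{\lambda_i\overline{\lambda'_j}}(z)$, which equals the right side by the first case.

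Finally, modulo $z^{r+1}$ the identity involves only the first $r$ terms of each family. The first $r$ power sums of $r$ complex numbers $\lambda_1(P),\dots,\lambda_r(P)$ can be prescribed arbitrarily. Hence every family agrees in its first $r$ terms with one of the form $\sum_{i=1}^r [\lambda_i]$, and the general case follows.
\end{proof}

\subsection{Some irreducible characters}\label{subsec:characters}

For a character $\theta$ of $\F_a^\times$, define a family $\phi^\theta$ by
$$\phi^\theta_n = \sum_{j=0}^{a-1} \theta^{q^j} \circ \Nm{n}{a} \quad \text{if } a \mid n, \qquad \phi^\theta_n = 0 \quad \text{otherwise}.$$
Write $\E(\phi^\theta) = \sum_{b \ge 0} \chi^\theta_b$ with $\chi^\theta_b \in \Cl_{ab}$. We call $\theta$ \emph{regular} if $\theta,\theta^q,\dots,\theta^{q^{a-1}}$ are distinct.

\begin{proposition}\label{prop:characters}
Every $\chi_b^\theta$ is a virtual character. If $\theta$ is regular, then $\chi^\theta_b$ is an irreducible character up to sign, and $\ip{\chi^\theta_b}{(\chi^\theta_1)^b} = 1$.
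\end{proposition}

\begin{proof}
We prove the first claim by induction on $b$, for all $a$ and $\theta$ together. We have $\chi_0^\theta = 1$, so let $b \ge 1$. Extend $\theta$ to a homomorphism $\eta \colon \overline{\F}^\times \to \C^\times$. For $u \in \C$, let $\lambda(P) = \prod_{P(\xi) = 0}(1 + u\,\eta(\xi))$. Then
$$[\lambda]_n(t) = \prod_{i=0}^{n-1}\left(1 + u\,\eta(t)^{q^i}\right).$$
Expand this product as a sum over words in $\{0,1\}^n$. Each word is, in a unique way, a repetition of a \emph{primitive} word $w = (w_0,\dots,w_{d-1})$, meaning one that is not a repetition of a shorter word. Put $d(w) = d$ and $|w| = \sum_i w_i$, and let $\theta_w$ be the restriction of $\eta^{\sum_i w_iq^i}$ to $\F_d^\times$. The repetition of $w$ contributes $u^{|w|n/d}\,\theta_w(\Nm{n}{d}(t))$. The $d$ rotations of $w$ are distinct, and their characters are the $\theta_w^{q^j}$ with $0 \le j < d$. Letting $w$ run over the primitive words up to rotation, we obtain
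$$[\lambda]_n = \sum_{w,\ d(w) \mid n} u^{|w|n/d(w)} \phi_n^{\theta_w}, \qquad \text{and so} \qquad \E([\lambda]) = \prod_w \sum_{m \ge 0} u^{|w|m} \chi_m^{\theta_w}.$$
By \eqref{eq:rank-one}, the factor of the word $w=(0)$ is the element $\mathbf{1} \in \Cl$ whose components are the trivial characters. Its inverse $\sum_{j \ge 0} (1 - \mathbf{1})^j$ consists of virtual characters. By \eqref{eq:rank-one} and Theorem~\ref{thm:brauer}, the coefficient of $u^b$ in the degree $ab$ component of $\E([\lambda]) \circ \mathbf{1}^{-1}$ is therefore a virtual character. This coefficient is the sum of the products $\prod_{w \ne (0)} \chi_{m_w}^{\theta_w}$ over all $(m_w)$ with
$$\sum_w |w|\,m_w = b \qquad \text{and} \qquad \sum_w d(w)\,m_w = ab.$$
If some $m_w \ge b$, then $m_w = b$, no other word occurs, $|w| = 1$ and $d(w) = a$. So $w = (1,0,\dots,0)$ up to rotation, and the product is $\chi_b^\theta$. All the other products are virtual characters by induction, hence so is $\chi_b^\theta$.

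Now let $\theta$ be regular. Norm maps are surjective, so $\phi^\theta_{ab}$ is a sum of $a$ distinct characters and $\ip{\phi^\theta_{ab}}{\phi^\theta_{ab}} = a$. For $\phi = \phi' = \phi^\theta$, the right side of \eqref{eq:inner} is $(1 - z^a)^{-1}$. Thus the virtual character $\chi^\theta_b$ has norm one, and is irreducible up to sign. Next keep $\phi = \phi^\theta$, and let $\phi'$ have $\phi^\theta_a$ as its only non-zero term. Then $\E(\phi') = \exp \chi_1^\theta$, and the right side of \eqref{eq:inner} is $\exp(z^a)$. Comparing coefficients of $z^{ab}$ gives $\ip{\chi^\theta_b}{(\chi^\theta_1)^b} = 1$.
\end{proof}

\subsection{Proof of the convolution formula}\label{subsec:convolution}

Let $\beta$ be a character of $\F^\times$, and let $\gamma_\beta$ be the multiplicative function with $\gamma_\beta(c_g) = \beta(\det g)\psi(\tr g)$. Its family is $[\gamma_\beta]_n(t) = \beta(\Nm{n}{1}(t))\psi_n(t)$. Define an operator $\Gamma_\beta$ on $\Cl$ by
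$$(\Gamma_\beta A)(y) = (-1)^n q^{-\binom n2} \sum_{h \in G_n} \beta(\det yh)\,\psi(\tr yh)\,A(h^{-1}) \qquad (y \in G_n).$$
In each degree this is convolution with a class function. By Schur's lemma, every irreducible character is an eigenfunction of $\Gamma_\beta$.

\begin{proposition}\label{prop:homomorphism}
$\Gamma_\beta$ is an algebra endomorphism of $\Cl$.
\end{proposition}

\begin{proof}
Clearly $\Gamma_\beta 1 = 1$. Let $A \in \Cl_r$ and $B \in \Cl_s$. Then $\Gamma_\beta(A \circ B)(y)$ is a sum over subspaces $W$ of dimension $r$ and elements $h$ preserving $W$. In a basis adapted to $W$, write
$$y = \begin{pmatrix} y_1 & y_2 \\ y_3 & y_4 \end{pmatrix}, \qquad h = \begin{pmatrix} h_1 & h_2 \\ 0 & h_4 \end{pmatrix}, \qquad \tr yh = \tr y_1h_1 + \tr y_3h_2 + \tr y_4h_4.$$
The block $h_2$ enters the summand only through $\psi(\tr y_3h_2)$. The sum over $h_2$ is therefore $q^{rs}$ if $y_3 = 0$, that is, if $yW = W$, and is zero otherwise. Since $\binom{r+s}{2} = \binom r2 + \binom s2 + rs$, each $y$-invariant $W$ contributes $(\Gamma_\beta A)(y_1)\,(\Gamma_\beta B)(y_4)$, as required.
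\end{proof}

\begin{theorem}\label{thm:convolution}
For every family $\phi$, we have $\Gamma_\beta\,\E(\phi) = \E(-[\gamma_\beta] * \phi)$.
\end{theorem}

\begin{proof}
We first show that there is a family $\kappa$ such that
\begin{equation}\label{eq:some-kernel}
\Gamma_\beta\,\E(\phi) = \E(\kappa * \phi) \quad \text{for all } \phi.
\end{equation}
Let $\theta$ be a regular character of $\F_a^\times$. By Proposition~\ref{prop:characters}, $\chi_1^\theta$ is an eigenfunction of $\Gamma_\beta$, say with eigenvalue $e$. By Proposition~\ref{prop:homomorphism}, $(\chi_1^\theta)^b$ has eigenvalue $e^b$. The same then holds for each of its irreducible constituents, and hence for $\chi_b^\theta$. Thus $\Gamma_\beta\,\E(\phi^\theta) = \sum_b e^b\chi_b^\theta$. Since $\Gamma_\beta$ commutes with $\log$, we get
$$\Gamma_\beta L_{ab}(\phi^\theta_{ab}) = e^b L_{ab}(\phi^\theta_{ab}).$$
A character of $\F_n^\times$ whose Frobenius orbit $O$ has size $a$ equals $\theta \circ \Nm{n}{a}$ for a regular $\theta$, and the sum $s_O$ of the characters in $O$ is then $\phi^\theta_n$. So for every orbit $O$ there is a scalar $e_O$ with $\Gamma_\beta L_n(s_O) = e_O L_n(s_O)$. Put $\kappa_n = (q^n-1)^{-1}\sum_O e_O s_O$, so that $\kappa_n * s_O = e_O s_O$. The $s_O$ span the Frobenius invariant functions on $\F_n^\times$. Hence $\Gamma_\beta L_n(\phi_n) = L_n(\kappa_n * \phi_n)$ for every family $\phi$, and exponentiating gives \eqref{eq:some-kernel}.

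It remains to identify $\kappa$. Let $\delta$ be the multiplicative function that is $1$ at $T-1$ and $0$ on the rest of $\Primes$. Then $[\delta]_n$ is the indicator function of $1 \in \F_n^\times$, so $\kappa * [\delta] = \kappa$. By \eqref{eq:rank-one}, $\E([\delta])$ is the indicator function of the unipotent matrices. Let $M \in \Cl$ take the value $(-1)^n q^{\binom n2}$ at $I_n$ for each $n$, and vanish elsewhere. Then $(M \circ \E([\delta]))(g)$ vanishes unless $g$ is unipotent. For unipotent $g$ with $m = \dim\ker(g-1)$, the $q$-binomial theorem shows that it equals
$$\sum_{j=0}^m (-1)^j q^{\binom j2}\binom{m}{j}_q = \prod_{i=0}^{m-1}(1 - q^i).$$
This is zero in positive degree, where $m \ge 1$. Hence $M \circ \E([\delta]) = 1$, that is, $M = \E(-[\delta])$. On the other hand, the definition of $\Gamma_\beta$ gives $(\Gamma_\beta M)(y) = \gamma_\beta(c_y)$. By \eqref{eq:some-kernel} and \eqref{eq:rank-one},
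$$\E(-\kappa) = \Gamma_\beta M = \E([\gamma_\beta]).$$
Since $\E$ is injective, $\kappa = -[\gamma_\beta]$.
\end{proof}

\section{Formula for general elements}

We now apply Theorem~\ref{thm:convolution} $k-1$ times to obtain Theorem~\ref{thm:flags}. We then read off the expression in modified Hall--Littlewood polynomials, together with its special cases.

\subsection{Expression in terms of invariant flags}

\begin{proof}[Proof of Theorem~\ref{thm:flags}]
The matrix Kloosterman sum is the convolution on $G_n$ of the $k$ functions $g \mapsto \gamma_{\alpha_i}(c_g)$. By \eqref{eq:rank-one} and Theorem~\ref{thm:convolution},
\begin{align*}
(-1)^{(k-1)n}q^{-(k-1)\binom n2}\,\Kl(\alpha,\psi,y) &= \left(\Gamma_{\alpha_1} \cdots \Gamma_{\alpha_{k-1}}\,\E([\gamma_{\alpha_k}])\right)(y) \\
&= \E\left((-1)^{k-1}[\gamma_{\alpha_1}] * \dots * [\gamma_{\alpha_k}]\right)(y).
\end{align*}
The $m$-th term of the last family is $(-1)^{k-1}\Kl_m(\alpha,\psi,\cdot)$. By \eqref{eq:roots}, this family is $[\omega_1] + \dots + [\omega_k]$. Now apply \eqref{eq:flags}.
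\end{proof}

\subsection{Expression in terms of modified Hall--Littlewood polynomials}

Every element of $G_n$ is conjugate to a matrix $y$ as in the next theorem. The case $s = 1$ is Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:general}
Let $x_1,\dots,x_s$ be regular elliptic matrices with distinct characteristic polynomials $P_1,\dots,P_s$ of degrees $a_1,\dots,a_s$. Let $\mu^1,\dots,\mu^s$ be partitions, and let $y = \diag(J_{\mu^1}(x_1),\dots,J_{\mu^s}(x_s)) \in G_n$. Then
$$\Kl(\alpha,\psi,y) = (-1)^{(k-1)n}q^{(k-1)\binom n2}\prod_{j=1}^s \HL_{\mu^j}\left(\omega_1(P_j),\dots,\omega_k(P_j);q^{a_j}\right).$$
\end{theorem}

\begin{proof}
A $y$-invariant subspace is the direct sum of its intersections with the primary components of $y$. The sum in Theorem~\ref{thm:flags} therefore factors over $j$, and it suffices to evaluate it for $y = J_\mu(x)$, where $\mu \vdash b$ and $c_x = P$ has degree $a$.

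Identify $\F^a$ with $\F_a$ so that $x$ becomes multiplication by $\xi = \xi_P$. Then $y$ becomes the operator $J_\mu(\xi)$ on $\F_a^b$. Its $q^{ab}$-th power is the scalar $\xi$, which generates $\F_a$ over $\F$. Hence every $y$-invariant $\F$-subspace is an $\F_a$-subspace. On an invariant subquotient of $\F_a$-dimension $m$, the characteristic polynomial of $y$ over $\F$ is $P^m$. So the sum in Theorem~\ref{thm:flags} is \eqref{eq:hall-littlewood} with $X_i = \omega_i(P)$.
\end{proof}

We close with the other results stated in the introduction of \cite{Z1}. The first of them contains the conjecture of Erd\'elyi and T\'oth.

\begin{corollary}\label{cor:special}
Keep the notation of Theorem~\ref{thm:main}.
\begin{enumerate}
\item If $b=1$, then $\Kl(\alpha,\psi,x) = (-1)^{(k-1)(n+1)}q^{(k-1)\binom n2}\,\Kl_n(\alpha,\psi,\xi)$.
\item The sum $\Kl(\alpha,\psi,J_{(b)}(x))$ is $(-1)^{(k-1)n}q^{(k-1)\binom n2}$ times the trace of Frobenius on the $b$-th symmetric power of the stalk of the Kloosterman sheaf at $\xi$.
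\item We have $|\Kl(\alpha,\psi,J_\mu(x))| \le q^{(k-1)n^2/2}\,N_\mu$, where $N_\mu$ is the number of $J_\mu(\xi)$-invariant weak flags of length $k$ in $\F_a^b$. Moreover, $N_{(b)} = \binom{b+k-1}{b}$.
\end{enumerate}
\end{corollary}

\begin{proof}
The matrix $J_{(b)}(\xi)$ has exactly one invariant subspace of each dimension. By \eqref{eq:hall-littlewood}, $\HL_{(b)}$ is therefore the sum of all $\binom{b+k-1}{b}$ monomials of degree $b$. This gives (2) and the value of $N_{(b)}$, and together with \eqref{eq:roots} it gives (1). The bound in (3) holds because at $X_i = \omega_i$ each term of \eqref{eq:hall-littlewood} has absolute value $q^{(k-1)n/2}$.
\end{proof}

\end{document}
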